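\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\ba}{\mathbf{a}}
\DeclareMathOperator{\Cone}{Cone}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{que}[thm]{Question}
\numberwithin{equation}{section}

\begin{document}

\title{Planar satellite operators beyond one-bridge braids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cabling, and more generally satelliting by a one-bridge braid, changes the immersed multicurve of a knot by a diffeomorphism of the punctured plane. Chen and Hanselman asked whether compositions of one-bridge braids are the only patterns with this property. We show that they are not. For each coprime pair $3\le p<q$ we give a hyperbolic pattern of winding number $p+q$ that acts by an explicit planar transform and is not such a composition. The answer stays negative if one bridge is replaced by any fixed number of bridges. The proof turns the L-space satellite formula of Chen, Zemke and Zhou into a mapping cone of string modules, from which the immersed curves can be read off.
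\end{abstract}

\maketitle

\section{Introduction}
The knot Floer complex of a satellite knot is determined by the pattern and by the complex of the companion, but the dependence is usually hard to see. For a few patterns it is completely transparent: one draws the immersed curves of the companion and deforms the plane. This paper concerns which patterns behave in this way.

\subsection{Satellite knots and planar transforms}
Let $\F=\Z/2$, $\cS=\F[W,Z]$, $U=WZ$ and $\cR=\cS/(U)$. For a knot $K\subset S^3$, the complex $CFK_{\cR}(K)$ is equivalent to an immersed multicurve with local systems \cite{HRW,Han}. We draw it as a horizontally periodic multicurve $\tilde\gamma_K$ in $\R^2\setminus\Z^2$, and we call the points of $\Z^2$ \emph{pegs}. A pattern $P$ \emph{acts by a planar transform} if there is a diffeomorphism $f$ of $(\R^2,\Z^2)$ such that $\tilde\gamma_{P(K)}$ is homotopic to $f(\tilde\gamma_K)$ for every $K$.

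Hanselman and Watson discovered that cables have this property \cite{HW}. Chen and Hanselman proved the same for one-bridge braids, and hence for their compositions \cite[Theorem 1.3]{CH}. They also observed that the Mazur pattern does not have it. They asked whether the property characterizes compositions of one-bridge braids \cite[Section 1.4.2]{CH}. We answer this question in the negative.

The transforms in question have a simple shape. Let $\ba=(a_0,\dots,a_{\ell-1})$ be integers that are distinct modulo $\ell$. Take $\ell$ consecutive columns of pegs, stretch them vertically by the factor $\ell$, lower the $c$-th column by $a_c$, and slide all the pegs horizontally onto one vertical line. We call the result $f_{\ba}$; see Definition \ref{def:f}.

Our patterns come from torus knots. Fix coprime integers $2\le p<q$ and put $\ell=p+q$. There is an unknot $\mu$ that encircles $p+q$ strands of the positive torus knot $T_{p,q}$ on the Heegaard torus; see Definition \ref{def:X}. Let $X_{p,q}$ be the pattern given by $T_{p,q}$ in the exterior of $\mu$.

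\begin{thm}\label{thm:main}
Let $a_0<a_1<\dots<a_{\ell-1}$ be the integers in $[0,pq]$ that are divisible by $p$ or by $q$. For every knot $K\subset S^3$, the multicurve $\tilde\gamma_{X_{p,q}(K)}$ is homotopic to $f_{\ba}(\tilde\gamma_K)$.
\end{thm}

A one-bridge braid is the closure of a word $(\sigma_{\ell-1}\cdots\sigma_1)^k(\sigma_j\cdots\sigma_1)$ with $k\in\Z$ and $0\le j\le \ell-1$. By a \emph{$b$-bridge braid} we mean the closure of a product of $b$ such words.

\begin{thm}\label{thm:new}
Let $3\le p<q$ be coprime.
\begin{itemize}
\item[(1)] The pattern $X_{p,q}$ is hyperbolic, and it is not a composition of one-bridge braids.
\item[(2)] If $X_{p,q}$ is a composition of $b$-bridge braids, then $b\ge \frac{p(p-1)}{p+q-1}$.
\end{itemize}
\end{thm}

Taking $q=p+1$, we see that no bound on the number of bridges accounts for all the patterns that act by planar transforms.

\begin{exam}
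For $X_{3,4}$ we have $\ell=7$ and $\ba=(0,3,4,6,8,9,12)$. The successive differences are $3,1,2,2,1,3$. For a one-bridge braid the successive differences take at most two values, and these values are consecutive integers.
\end{exam}

\subsection{L-space patterns}
A pattern $P$ determines a link $L_P=\mu\cup P$ in $S^3$, where $\mu$ is the core of the complementary solid torus. We write its Alexander polynomial as $\Delta_{L_P}(x,t)$, with $x$ belonging to $\mu$ and $t$ to $P$. One calls $P$ an \emph{L-space pattern} if all sufficiently large surgeries on $L_P$ are L-spaces. The Floer-theoretic input to Theorem \ref{thm:main} is the following criterion.

\begin{prop}\label{prop:criterion}
Let $P$ be an L-space pattern of winding number $\ell\ge1$, and suppose that
\begin{equation}\label{eq:Delta}
\Delta_{L_P}(x,t)\doteq\sum_{c=0}^{\ell-1}x^ct^{a_c},\qquad 0=a_0<a_1<\dots<a_{\ell-1}.
\end{equation}
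Then the $a_c$ are distinct modulo $\ell$, and $P$ acts by $f_{\ba}$.
\end{prop}

This rests on work of Chen, Zemke and Zhou \cite{CZZ}. They gave an algorithm for the knot Floer complex of any satellite with an L-space pattern, using the link surgery formula of Manolescu and Ozsv\'ath \cite{MO} in the form given to it by Zemke \cite{Zem}. They also proposed comparing their method with immersed curves, and Proposition \ref{prop:criterion} does so under the hypothesis \eqref{eq:Delta}. Formulas for the single invariant $\tau$ are known for much wider classes of patterns \cite{CZZ2,Eld}.

The links $\mu\cup T_{p,q}$ are familiar from the study of Seifert surgeries. Motegi showed that twisting along $\mu$ always produces L-space knots, up to mirroring \cite[Section 5]{Mot}. Baker and Motegi showed that $\mu$ is a braid axis \cite[Proposition 6.3]{BM}.

\subsection{Strategy to prove the main theorem}
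The proof in \cite{CH} straightens the $\beta$-curve of a genus-one Heegaard diagram. We work with modules instead of diagrams.

A vertically monotone path that weaves through a column of pegs defines an $\cR$-module, which we call a string. We first show that a complex of strings, in which each map identifies two tails, represents the curve obtained by joining the paths along those tails. Next we show that the satellite formula reduces to such a complex. It has one string for each generator of the companion in each of $\ell$ columns, and one string between each two adjacent columns. Finally, the reducible surgery on $T_{p,q}$ allows us to verify both hypotheses of Proposition \ref{prop:criterion} for $X_{p,q}$.

\subsection{Further discussions}
We do not classify the patterns that act by planar transforms. Nor do we settle the broader question in \cite{CH} of which patterns are detected by their bordered bimodules. The transforms in Theorem \ref{thm:main} are themselves new, so the following weaker form of the original question remains open.

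\begin{que}
Suppose that a pattern acts by the same planar transform as a one-bridge braid. Must it be that braid?
\end{que}

\subsection{Organization}
Section \ref{sec:strings} relates complexes of strings to curves. Section \ref{sec:cone} derives the mapping cone formula and proves Proposition \ref{prop:criterion}. Section \ref{sec:X} studies $X_{p,q}$ and proves Theorems \ref{thm:main} and \ref{thm:new}.

\section{Immersed curves and string modules}\label{sec:strings}
The goal of this section is Proposition \ref{prop:chain}, which recognizes the curve of a complex that is not presented by free modules.

\subsection{Curves and complexes}
We give $W$ and $Z$ the (Maslov, Alexander) bidegrees $(-2,-1)$ and $(0,1)$. On the line $\{0\}\times\R$, \emph{peg $m$} is the point $(0,m)$, and \emph{gap $s$} is the interval between pegs $s$ and $s+1$.

Consider a multicurve $\gamma$ in the punctured strip $[-\frac12,\frac12]\times\R$. Suppose it consists of one arc joining the two sides, together with closed curves carrying local systems. Put it in minimal position with $\{0\}\times\R$. It then defines a free $\cR$-complex $C(\gamma)$ as follows.
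\begin{itemize}
\item Each crossing of gap $s$ gives a generator of Alexander grading $s$.
\item Each arc passing to the right of $k$ pegs gives an arrow $W^k$ from its lower end to its upper end.
\item Each arc passing to the left of $k$ pegs gives an arrow $Z^k$ from its upper end to its lower end.
\end{itemize}
A local system replaces the generators by copies of a vector space and twists one arrow by its monodromy.

One period $\gamma_K$ of $\tilde\gamma_K$ is characterized up to homotopy by $C(\gamma_K)\simeq CFK_{\cR}(K)$ \cite{HRW,Han}. No closed component of $\gamma_K$ can be homotoped into a small punctured disk around one peg.

We will compare complexes in the derived category, and the following observation permits this. If $C(\gamma)$ is bigraded, then every arrow in a directed cycle has length one, as one sees by adding up the gradings around the cycle. Such a cycle therefore comes from a curve that circles one peg. In the absence of these curves, $C(\gamma)$ is a finite iterated cone of free modules. For such complexes, isomorphism in the derived category is the same as homotopy equivalence.

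\begin{defn}\label{def:f}
Let $\ba=(a_0,\dots,a_{\ell-1})$ be distinct modulo $\ell$, and let $g\in\Z$. On a vertical strip containing the columns $0,\dots,\ell-1$, perform two moves.
\begin{itemize}
\item[(1)] By a diffeomorphism preserving each vertical line, move the peg $(c,y)$ to height $g+\ell y-a_c$. Every integer is now the height of exactly one peg.
\item[(2)] By a diffeomorphism preserving each horizontal line, move all the pegs to $\{0\}\times\R$ and compress the strip to width one.
\end{itemize}
The transform $f_{\ba}$ is the composition, extended so that $f_{\ba}(x+\ell,y)=f_{\ba}(x,y)+(1,0)$.
\end{defn}

The integer $g$ only translates the result. In our applications $a_c+a_{\ell-1-c}=2g+\ell-1$ for all $c$. This choice of $g$ preserves the symmetry of the curves about height $\frac12$.

\subsection{Chains of strings}
A vertically monotone bi-infinite path in the strip is specified by the side on which it passes each peg. Its \emph{string} $\Sigma$ is the $\cR$-module with one basis vector $e_s$ for each gap, and with
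\[
\begin{aligned}
&We_m=e_{m-1},\quad Ze_{m-1}=0 &&\text{if the path passes to the right of peg $m$},\\
&Ze_{m-1}=e_m,\quad We_m=0 &&\text{if the path passes to the left of peg $m$}.
\end{aligned}
\]
We use the same letter for a string and its path.

An \emph{upper map} $\Sigma\to\Sigma'$ with range $[\beta,\infty)$ is an $\cR$-linear map that sends $e_s$ to $e'_s$ for $s\ge\beta$ and to zero otherwise. Linearity says that the paths agree at all pegs above $\beta$, and that at peg $\beta$ the source passes on the right and the target on the left.

A \emph{lower map} with range $(-\infty,\alpha]$ is defined in the same way. Here the paths agree at all pegs up to $\alpha$. At peg $\alpha+1$ the source passes on the left and the target on the right.

\begin{defn}
A \emph{chain} is a complex formed from a finite, linearly or cyclically ordered family of strings, subject to the following conditions.
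\begin{itemize}
\item[(1)] Neighboring strings are joined alternately by upper and lower maps, each pointing in either direction. Any two composable maps have composite zero.
\item[(2)] In the linear case, the first string has no upper map and passes to the left of all sufficiently high pegs. The last string has no lower map and passes to the right of all sufficiently low pegs.
\item[(3)] In the cyclic case, all the strings may be tensored with one vector space, and one map may be twisted by an automorphism of that space.
\end{itemize}
The \emph{curve} of a chain is obtained by cutting off the common tail of each pair of neighbors and joining the cut ends. The two free ends of a linear chain are led to the left and right sides of the strip.
\end{defn}

The next result is a version of a principle from the theory of gentle algebras, that mapping cones concatenate arcs \cite{CPS,OPS}. We give a direct proof of the form we need.

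\begin{prop}\label{prop:chain}
A chain with curve $\gamma$ is quasi-isomorphic to $C(\gamma)$.
\end{prop}

\begin{proof}
All the steps are compatible with a local system, so we suppress it.

\textbf{Step 1.} We arrange that the two ranges at each string are disjoint.

Suppose that $\Sigma$ is joined to $\Sigma'$ with range $[\beta,\infty)$ and to $\Sigma''$ with range $(-\infty,\alpha]$, and that $\beta\le\alpha$. Then $\Sigma'$ and $\Sigma''$ differ at peg $\beta$, so they are different members of the chain. Since composites vanish, the two maps both leave $\Sigma$ or both enter it.

In the first case $\Sigma\to\Sigma'\oplus\Sigma''$ is injective; let $\Xi$ be its cokernel. In the second case $\Sigma'\oplus\Sigma''\to\Sigma$ is surjective; let $\Xi$ be its kernel. In both cases $\Xi$ is the string that follows $\Sigma''$ above gap $\alpha$ and $\Sigma'$ below it. Replacing the three strings by $\Xi$ changes neither the quasi-isomorphism type nor the homotopy class of the curve.

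The lower map at $\Sigma'$ induces a lower map at $\Xi$, with its range intersected with $(-\infty,\alpha]$. Likewise the upper map at $\Sigma''$ induces one at $\Xi$, with its range intersected with $[\beta,\infty)$. If these two maps are composable, then one of them was composable with a map at $\Sigma$, and so their ranges are disjoint. We have therefore obtained a shorter chain. After finitely many repetitions we have $\alpha<\beta$ at every string.

\textbf{Step 2.} We pass to free resolutions.

Resolve each string with generators $g_s$ for the gaps and $r_m$ for the pegs, where
\[
\partial r_m=g_{m-1}+Wg_m\quad\text{(right)},\qquad \partial r_m=g_m+Zg_{m-1}\quad\text{(left)}.
\]
To see that this is a resolution, read the same formulas over $\cS$. In each bidegree one obtains the cellular chain complex of a possibly empty interval. The homology is thus a monomial submodule of $\F[W^{\pm1},Z^{\pm1}]$. It has no $U$-torsion, and its reduction modulo $U$ is the string.

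An upper map lifts to
\[
g_s\mapsto g'_s\ \ (s\ge\beta),\qquad r_m\mapsto r'_m\ \ (m>\beta),\qquad r_\beta\mapsto Wr'_\beta,
\]
and a lower map lifts to
\[
g_s\mapsto g'_s\ \ (s\le\alpha),\qquad r_m\mapsto r'_m\ \ (m\le\alpha),\qquad r_{\alpha+1}\mapsto Zr'_{\alpha+1}.
\]
All other generators map to zero. Composites of these lifts vanish, because $\alpha<\beta$ and $WZ=0$. We obtain a free complex quasi-isomorphic to the chain.

\textbf{Step 3.} We cancel.

The generators $g_\alpha,r_{\alpha+1},\dots,r_\beta,g_\beta$ of all the strings span a subcomplex. At a free end we truncate far out along the tail. The quotient is acyclic: paired tails give cones of identity maps, and a free tail gives a triangular system with ones on the diagonal.

The pairs $g_\beta\to g'_\beta$ and $g_\alpha\to g'_\alpha$ span an acyclic subcomplex of what remains, and we divide by it. Now each passage of the curve to the right of a peg contributes one upward arrow $W$. Each passage to the left contributes one downward arrow $Z$. All other arrows are units.

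Where the curve continues through gap $s$, there are four possibilities for the sides at pegs $s$ and $s+1$:
\[
\begin{aligned}
\text{(right, right)}&:\ r_s\xrightarrow{W}g_s\xleftarrow{1}r_{s+1}, &
\text{(left, left)}&:\ r_s\xrightarrow{1}g_s\xleftarrow{Z}r_{s+1},\\
\text{(right, left)}&:\ r_s\xrightarrow{W}g_s\xleftarrow{Z}r_{s+1}, &
\text{(left, right)}&:\ r_s\xrightarrow{1}g_s\xleftarrow{1}r_{s+1}.
\end{aligned}
\]
In the first row, cancelling the unit multiplies two adjacent arrows. In the second row, one generator survives, and a $W$-arrow and a $Z$-arrow meet there. Where the curve turns back, it changes sides around a peg. The single generator $r'_\beta$ or $r'_{\alpha+1}$ then joins the two arrows. Finally, the runs at the two free ends cancel completely.

We are left with one generator for each change of side, and one arrow $W^k$ or $Z^k$ for each run of $k$ pegs between two changes. This is $C(\gamma)$.
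\end{proof}

\section{A mapping cone formula}\label{sec:cone}
Throughout this section $P$ satisfies the hypotheses of Proposition \ref{prop:criterion}. Let $g$ be the degree of the symmetrized Alexander polynomial $\Delta_P$ of the knot $P\subset S^3$. The Torres conditions give
\begin{equation}\label{eq:torres}
\sum_c t^{a_c}=t^g\Delta_P(t)\,\frac{1-t^\ell}{1-t},\qquad a_c+a_{\ell-1-c}=2g+\ell-1.
\end{equation}
Evaluating at the $\ell$-th roots of unity shows that the $a_c$ are distinct modulo $\ell$.

Put
\[
y_c(s)=\left\lfloor\frac{s-g+a_c}{\ell}\right\rfloor .
\]
Thus $(c,y_c(s))$ is the highest peg of column $c$ that $f_{\ba}$ sends below gap $s$. We have $y_c(s+\ell)=y_c(s)+1$ and $y_0(s)\le\dots\le y_{\ell-1}(s)$. Define $\cS$-submodules of $\F[U^{\pm1},Z^{\pm1}]$ by
\[
B_c=\bigoplus_{s\in\Z}U^{-y_0(s)-\dots-y_{c-1}(s)}Z^s\,\F[U]\quad(0\le c\le\ell),\qquad A_c=B_c\cap B_{c+1}.
\]
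Let $\cS_K=\F[W_K,Z_K]$ be the ground ring of the companion. It acts on $A_c$ by
\begin{equation}\label{eq:action}
W_K=U^{c+1}Z^{-\ell},\qquad Z_K=U^{-c}Z^{\ell}.
\end{equation}

The following facts are immediate from the definitions. The module $A_c$ is free of rank $\ell$ over $\cS_K$, with one basis vector in each grading $s$ for which $y_c(s)=0$. If $y_c(s)=j$, then the $\F[U]$-generator in grading $s$ is $Z_K^j$ or $W_K^{-j}$ times a basis vector, according to the sign of $j$. Moreover,
\[
A_c[Z_K^{-1}]=B_c,\qquad A_c[W_K^{-1}]=B_{c+1}.
\]

Let $C$ be the full knot Floer complex of $K$ over $\cS_K$. There are grading-preserving homotopy equivalences
\[
v\colon C[Z_K^{-1}]\to\cS_K[Z_K^{-1}],\qquad h\colon C[W_K^{-1}]\to\cS_K[W_K^{-1}],
\]
unique up to homotopy. They induce maps $v\colon C\otimes A_c\to B_c$ and $h\colon C\otimes A_c\to B_{c+1}$.

\begin{prop}\label{prop:cone}
The full knot Floer complex of $P(K)$ is quasi-isomorphic over $\cS$ to
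\begin{equation}\label{eq:cone}
\Cone\Big(v+h\colon\bigoplus_{c=0}^{\ell-1}C\otimes_{\cS_K}A_c\longrightarrow\bigoplus_{c=1}^{\ell-1}B_c\Big),
\end{equation}
where the maps to $B_0$ and $B_\ell$ are omitted.
\end{prop}

We prove this in Section \ref{sub:proof}, after computing the homology of the bimodule in the satellite formula.

\subsection{The $H$-function}
We lower the Alexander grading of each link component by half its linking number with the rest of the link, so that all gradings are integers. The full link Floer homology of an L-space link is a copy of $\F[U]$ in each Alexander multigrading. Its generator has Maslov grading $-2H$, and this defines the $H$-function.

For a finite list $\by$ of integers, let $\nu(\by)$ be the number of negative entries, and let $D(\by)=\sum_{y\in\by}\max(0,-y)$. Write $\by+k$ for the result of adding $k$ to every entry. Then
\begin{equation}\label{eq:D}
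D(\by+1)=D(\by)-\nu(\by).
\end{equation}

\begin{lem}\label{lem:H}
Let $i$ and $s$ be the gradings of $\mu$ and $P$, and let $\by=(y_0(s),\dots,y_{\ell-1}(s))$. The $H$-function of $L_P$ is
\begin{equation}\label{eq:H}
H=D(\by)+\max\big(0,-i-\nu(\by)\big).
\end{equation}
\end{lem}

\begin{proof}
We use the formula of Gorsky and N\'emethi \cite{GN}, as recalled in \cite[Section 2]{CZZ2}:
\[
H(i,s)=H_\mu(i)+H_P(s)-\sum_{i'>i,\ s'>s}\chi(i',s').
\]
Here $H_\mu(i)=\max(0,-i)$. The number $H_P(s)$ is the sum of the coefficients of $\Delta_P(t)/(1-t^{-1})$ in degrees above $s$. The $\chi(i',s')$ are the coefficients of the normalized Alexander polynomial of $L_P$, which in our gradings is $\pm\sum_c x^{-c}t^{g-a_c}$.

By \eqref{eq:torres} we have $\Delta_P(t)/(1-t^{-1})=\sum_c t^{g-a_c}/(1-t^{-\ell})$, so $H_P(s)=D(\by)$. The sign above is positive, because $H$ changes by at most one when $i$ changes by one. Since the $a_c$ increase, $g-a_c>s$ holds exactly when $c<\nu(\by)$. The last sum therefore equals $\min(\max(0,-i),\nu(\by))$, and \eqref{eq:H} follows.
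\end{proof}

In particular, for each $s$ the link Floer homology is free of rank one over the polynomial ring $\cS_\mu$ of $\mu$. The positive Hopf link is the case $\ell=1$.

Now let $m$ be a meridian of $\mu$ with linking number $+1$, and denote its Alexander grading by $k$. The link $m\cup\mu\cup P$ is the connected sum of the Hopf link with $L_P$. By the K\"unneth formula over $\cS_\mu$, its homology is again one copy of $\F[U]$ in each grading $(k,i,s)$. Its $H$-function is given by \eqref{eq:H} with the longer list
\[
\by=(k,y_0(s),\dots,y_{\ell-1}(s)).
\]
We write the generator in grading $(k,i,s)$ as $U^HT^kX^iZ^s$, where $T$, $X$ and $Z$ are the $Z$-variables of $m$, $\mu$ and $P$. Inverting $X$ replaces $H$ by $D(\by)$. Inverting $T$ deletes $k$ from the list $\by$.

\subsection{The satellite formula}
A module over Zemke's surgery algebra consists of an $\cS_K$-module, an $\F[U,T^{\pm1}]$-module, and two maps $\sigma,\tau$ from the first to the second. These maps are linear with respect to $(W_K,Z_K)\mapsto(UT^{-1},T)$ and $(W_K,Z_K)\mapsto(T^{-1},UT)$, respectively. The two ring maps identify $\F[U,T^{\pm1}]$ with $\cS_K[Z_K^{-1}]$ and with $\cS_K[W_K^{-1}]$. The type D module $\mathcal X_0(K)$ of the $0$-framed knot $K$ records the triple $(C,v,h)$.

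The satellite is obtained by tying $K$ into $m$ and performing $0$-surgery on $m$ and $\mu$. The resulting formula \cite[Equation (1.1)]{CZZ}, which comes from the connected sum formula of \cite{Zem}, reads
\begin{equation}\label{eq:CZZ}
CFK_{\cS}(P(K))\simeq\mathcal X_0(K)\boxtimes\cN .
\end{equation}
Here $\cN$ is the tensor product of the bimodules of the Hopf link and of $L_P$. It is a bimodule over the surgery algebra and $\cS$. We need only the following features of the link surgery construction.
\begin{itemize}
\item[(N-1)] The first part $\cN_0$ is the cone of a map $\sigma_\mu+\tau_\mu$ from the link Floer complex of $m\cup\mu\cup P$ to its localization at $X$. The second part $\cN_1$ is the same cone with $T$ inverted. Both are completed by taking products over Alexander gradings.
\item[(N-2)] The maps $\sigma_\mu$ and $\sigma_m$ induce the localization maps on homology.
\item[(N-3)] The maps $\tau_\mu$ and $\tau_m$ are homogeneous. Each induces an isomorphism on homology once the $W$-variable of its component is inverted. They shift $(k,i,s)$ by the rows $(1,0,\ell)$ and $(0,1,0)$ of the framing matrix.
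\end{itemize}
The maps $\sigma_m$ and $\tau_m$ are the structure maps from $\cN_0$ to $\cN_1$.

The paper \cite{CZZ} uses the negative Hopf link. Using the positive one amounts to reversing $K$, which does not change its complex. Since $C$ is symmetric, we are also free to exchange $W_K$ with $Z_K$, and $\sigma$ with $\tau$, in the action on $\cN$.

By (N-3) and \eqref{eq:D}, on homology in grading $(k,i,s)$ the two maps $\tau$ are the multiplications
\begin{equation}\label{eq:tau}
\tau_\mu=U^iTZ^\ell,\qquad \tau_m=U^kX.
\end{equation}
Indeed, these take generators to generators for $i\ll0$ and for $k\ll0$, respectively, and linearity determines them in the other gradings.

\begin{lem}\label{lem:homology}
After the exchange just described,
\[
H_*(\cN_0)=\bigoplus_{c=0}^{\ell-1}A_c,\qquad H_*(\cN_1)=\bigoplus_{c=1}^{\ell-1}B_c .
\]
These splittings come from splittings of the complexes, up to acyclic factors. Each homology is supported in one parity, and $\cS_K$ acts by \eqref{eq:action}. The maps $\sigma$ and $\tau$ induce the inclusions $A_c\subset B_c$ and $A_c\subset B_{c+1}$ whenever the target is present.
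\end{lem}

Here and below we retain the sum of the homogeneous parts of each completed complex.

\begin{proof}
Both $\sigma_\mu$ and $\tau_\mu$ preserve $i$, so the cones split according to $d=-i$. Define
\[
\pi(U^NT^kX^{-d}Z^s)=U^{N+dk}Z^{s-\ell k}.
\]
By \eqref{eq:tau}, $\pi$ is unchanged by each of $\sigma_\mu,\tau_\mu,\sigma_m,\tau_m$.

Fix $d$ and $s$. Let $\by$ be the list in grading $(0,-d,s)$. It has $n=\ell+1$ entries in the case of $\cN_0$, and $n=\ell$ entries in the case of $\cN_1$. The list in grading $(k,-d,s+\ell k)$ is $\by+k$. Put
\[
\phi(k)=D(\by+k)+dk .
\]
By \eqref{eq:D} we have $\phi(k+1)-\phi(k)=d-\nu(\by+k)$, so $\phi$ is convex.

In grading $(k,-d,s+\ell k)$, the map $\pi$ sends the generator of the target of the cone to $U^{\phi(k)}Z^s$. By \eqref{eq:H}, it sends the generator of the source to $U^{\max(\phi(k),\phi(k+1))}Z^s$. Consequently, on homology, the part of $\sigma_\mu+\tau_\mu$ lying over the monomial $U^NZ^s$ is the boundary map on locally finite cellular chains of the interval with vertex set
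\[
\{k\in\Z\mid\phi(k)\le N\}.
\]

If $d\le0$ or $d\ge n$, this interval is empty or a half-line, and the cone is acyclic. If $0<d<n$, the interval is compact. The map is then injective, and its cokernel is $\F$ when $N\ge\min\phi$ and zero otherwise. Thus $\pi$ identifies the homology of the cone with $\bigoplus_s U^{\min\phi}Z^s\,\F[U]$. It lies in one parity, since it is a quotient of the homology of the target.

The minimum of $\phi$ is minus the sum of the $d$ smallest entries of $\by$. For $\cN_1$ this gives $B_d$. For $\cN_0$ the list has the additional entry $0$, so with $d=c+1$ we get
\[
\min\phi=-y_0(s)-\dots-y_{c-1}(s)-\min(0,y_c(s)).
\]
This gives $A_c$.

Under $\pi$, the variable $T$ acts on $A_c$ as $U^{c+1}Z^{-\ell}$. The map $\sigma_m$ preserves $d$ and the map $\tau_m$ lowers it by one, so they induce $A_c\subset B_{c+1}$ and $A_c\subset B_c$. Exchanging the variables and the two maps gives the statement.
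\end{proof}

\subsection{Proof of the mapping cone formula}\label{sub:proof}
We use two standard facts about a $\Z/2$-graded differential module whose homology $M$ lies in one parity.

First, if $M$ has a free resolution of length at most two, then the differential module is quasi-isomorphic to $M$. One builds a chain map from the resolution term by term, and the only obstruction lies in the homology of the opposite parity.

Second, if $M$ has a free resolution of length one, then an even endomorphism of $M$ in the derived category is determined by its effect on homology.

\begin{proof}[Proof of Proposition \ref{prop:cone}]
Since $\cS_K$ is a graded polynomial ring, we may take $C$ to be a finite iterated cone of free modules. We may then replace $\cN$ in \eqref{eq:CZZ} by a quasi-isomorphic strict differential bimodule. The formula becomes
\[
\Cone\big(v\otimes\sigma+h\otimes\tau\colon C\otimes_{\cS_K}\cN_0\to\cN_1\big).
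\]
Discard the acyclic factors. Write $\mathbf A_c$ and $\mathbf B_c$ for the remaining factors, whose homologies are $A_c$ and $B_c$.

The module $A_c$ is free over $\cS_K$. The Koszul resolution for the action of $W$ and $Z$ is therefore a free resolution of length two over $\cS_K\otimes\cS$. Hence $\mathbf A_c\simeq A_c$ as bimodules. Each $B_c$ has a free resolution of length one over $\cS$, namely the one in Step 2 of the proof of Proposition \ref{prop:chain}. Hence $\mathbf B_c\simeq B_c$ over $\cS$.

It remains to identify the maps. The map $\sigma$ factors through $\mathbf A_c[Z_K^{-1}]\to\mathbf B_c$, which is a quasi-isomorphism by Lemma \ref{lem:homology}. So $v\otimes\sigma$ factors as
\[
C\otimes\mathbf A_c\xrightarrow{\ v\ }\mathbf A_c[Z_K^{-1}]\xrightarrow{\ \simeq\ }\mathbf B_c .
\]
The first arrow is natural in the bimodule $\mathbf A_c$, so it corresponds to $v\colon C\otimes A_c\to B_c$. The second corresponds to an automorphism of $B_c$ in the derived category of $\cS$. It induces the identity on homology, so it is the identity. The same argument applies to $h\otimes\tau$.
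\end{proof}

\subsection{From the mapping cone to curves}
\begin{proof}[Proof of Proposition \ref{prop:criterion}]
Every term of \eqref{eq:cone} is free over $\F[U]$. Its reduction modulo $U$ is therefore quasi-isomorphic to $CFK_{\cR}(P(K))$. In the reduction we may replace $C/U$ by $C(\gamma_K)$.

Let $x_L$ and $x_R$ be the generators at which the arc of $\gamma_K$ leaves for the left and right sides of the strip. These are the generators with no $Z$-arrow and no $W$-arrow, respectively. Modulo $U$ we may take $v$ to be supported on $x_L$, and $h$ on $x_R$.

We first identify the modules. The function $y_c$ increases from gap $m-1$ to gap $m$ exactly when peg $m$ comes from column $c$. So $B_c/U$ is the string that passes to the right of the pegs from columns $0,\dots,c-1$ and to the left of all the others. The second move in Definition \ref{def:f} preserves the side on which a monotone path passes each peg. This string is therefore the image under $f_{\ba}$ of the vertical line between columns $c-1$ and $c$.

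Now let $x$ be a generator of $C(\gamma_K)$, with Alexander grading $A(x)$. By \eqref{eq:action}, the summand $x\otimes A_c/U$ is $A_c/U$ with its grading raised by $\ell A(x)$. It is the string of the image of the following path. Descend just to the left of column $c$, cross the column at $x$, and continue down just to its right.

Next we identify the maps, using the $\cS_K$-basis of $A_c$ described after \eqref{eq:action}. A $W$-arrow leaving $x$ sends $e_s$ to $e'_s$ when $y_c(s)\le A(x)$, and to zero otherwise. It is thus a lower map, and so is $h$ on $x_R$. A $Z$-arrow leaving $x$ is nonzero exactly when $y_c(s)\ge A(x)$. It is thus an upper map, and so is $v$ on $x_L$. Composites vanish because $U=0$. The reduced complex is therefore a direct sum of chains.

We draw the curves of these chains before applying $f_{\ba}$. Joining lower tails along a $W$-arrow gives the corresponding right arc of $\gamma_K$ in column $c$. Joining upper tails along a $Z$-arrow gives the corresponding left arc. The string $B_c/U$ joins $x_R$ in column $c-1$ to $x_L$ in column $c$, within the strip between those columns. We recover $\ell$ consecutive periods of $\tilde\gamma_K$, with their local systems.

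By Proposition \ref{prop:chain}, one period of $f_{\ba}(\tilde\gamma_K)$ represents $CFK_{\cR}(P(K))$ in the derived category. It has no component circling a single peg, because $\tilde\gamma_K$ has none. So the two complexes are homotopy equivalent. Symmetry about height $\frac12$ fixes the absolute Alexander grading.
\end{proof}

\section{The patterns $X_{p,q}$}\label{sec:X}
In this section $2\le p<q$ are coprime, $\ell=p+q$, and $\ba$ is the sequence in Theorem \ref{thm:main}. It has $(p+1)+(q+1)-2=\ell$ terms, and it is symmetric under $a\mapsto pq-a$.

\subsection{The link and its Seifert surgery}
Regard $S^3$ as the unit sphere in $\mathbb C^2$. The torus $F=\{|z_1|=|z_2|\}$ splits it into solid tori $V_1$ and $V_2$, with cores $C_1$ and $C_2$.

\begin{defn}\label{def:X}
Let $P\subset F$ be the positive torus knot $\theta\mapsto(e^{ip\theta},e^{iq\theta})/\sqrt2$. The annulus $\{z_1z_2\in[0,\infty)\}$ has boundary $C_1\cup C_2$, and it meets $P$ in $\ell$ points of the same sign. It is a union of arcs on which $\arg z_1$ is constant. Remove a thin band of these arcs that misses $P$, and call the resulting disk $E$. Let $\mu=\partial E$, oriented so that $\operatorname{lk}(\mu,P)=\ell$. The pattern $X_{p,q}$ is $P$ in the exterior of $\mu$, and we write $L=\mu\cup P$.
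\end{defn}

The curve $\mu$ is called $c^+_{p,q}$ in \cite{Mot} and $c_+$ in \cite{BM}. The first assertion of the next lemma is known; see \cite[Section 5]{Mot}.

\begin{lem}\label{lem:seifert}
The exterior $M$ of $\mu$ in $S^3_{pq}(P)$ is Seifert fibered over a disk with cone points of orders $p$ and $q$, and the meridian of $\mu$ is a regular fiber. Consequently $L$ is an L-space link.
\end{lem}

\begin{proof}
The slope $pq$ is the framing of $P$ given by $F$. The surgered manifold is thus the union, along a sphere, of two punctured lens spaces. Each is obtained from one of the $V_j$ by attaching a $2$-handle along $P$.

The knot $\mu$ is a band sum of $C_1$ and $C_2$ along a band that crosses this sphere once. Hence it is the connected sum of Heegaard cores in the two lens spaces. Its exterior is a union of two solid tori along a meridional annulus. The core of this annulus winds $p$ times around one solid torus and $q$ times around the other. This is the asserted fibration.

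An integral slope $n$ on $\mu$ meets the fiber once, so $(n,pq)$-surgery on $L$ is a lens space when $npq>\ell^2$. The framing matrix is then positive definite. The surgeries on the individual components are a lens space and a connected sum of lens spaces. A link is an L-space link if it has a positive definite integral framing for which the surgeries on all sublinks are L-spaces \cite{Liu}; see also \cite[Theorem 2.20]{GLM}.
\end{proof}

\begin{lem}\label{lem:alex}
$\Delta_L(x,t)\doteq\sum_{c=0}^{\ell-1}x^ct^{a_c}$.
\end{lem}

\begin{proof}
Writing $1-u^{\ell}=(1-u^p)+u^p(1-u^q)$ gives
\begin{equation}\label{eq:apery}
\frac{(1-u^{\ell})(1-u^{pq})}{(1-u^p)(1-u^q)}=\sum_c u^{a_c}.
\end{equation}
The filling that produces $M$ kills the class $x^\ell t^{pq}$. So $H_1(M)$ is infinite cyclic, with a generator $u$ such that $x=u^{pq}$ and $t=u^{-\ell}$. The core of the filling represents $t^{\pm1}$.

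By Lemma \ref{lem:seifert}, the Milnor torsion of $M$ is $(1-u^{pq})/((1-u^p)(1-u^q))$. Multiplicativity of torsion \cite{Tur} and \eqref{eq:apery} now give
\[
\Delta_L(u^{pq},u^{-\ell})\doteq\sum_c u^{a_c}\doteq\sum_c u^{-a_c}.
\]

The claimed polynomial has the same specialization. If $a_c=jp$ with $0\le j<q$, then $c=j+\lfloor jp/q\rfloor$, and so
\[
cpq-\ell a_c=-p\,(jp\bmod q).
\]
The multiples of $q$ behave symmetrically, and $a_{\ell-1}=pq$ gives the exponent $-pq$. Thus $\sum_c u^{cpq-\ell a_c}=\sum_c u^{-a_c}$.

The punctured disk $E\setminus P$ has Euler characteristic $1-\ell$. Since the Thurston norm bounds the Alexander norm \cite{McM}, the exponents of $x$ in $\Delta_L$ lie among $\ell$ consecutive integers. The specialization is injective on monomials in such a range. If we extend $\ba$ by $a_{c+\ell}=a_c+pq$, it follows that
\[
\Delta_L\doteq\sum_{c=k}^{k+\ell-1}x^ct^{a_c}\qquad\text{for some }0\le k<\ell .
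\]

If $k>0$, then $\Delta_L(1,t)$ has a coefficient $\pm2$, because $a_{\ell-1}=a_\ell=pq$. But the Torres formula gives $\Delta_L(1,t)\doteq\Delta_{T_{p,q}}(t)(1-t^\ell)/(1-t)$. By \eqref{eq:apery}, this has no such coefficient. Hence $k=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Lemmas \ref{lem:seifert} and \ref{lem:alex} verify the hypotheses of Proposition \ref{prop:criterion}.
\end{proof}

\subsection{Comparison with bridge braids}
For a braided pattern, the Alexander polynomial of the associated link is $\det(1-xB(t))$, where $B(t)$ is the reduced Burau matrix \cite{Mor}. We use this normalization, in which the coefficient of $x^0$ is $1$.

\begin{lem}\label{lem:indec}
The pattern $X_{p,q}$ is not a composition of two braided patterns that both have winding number greater than one.
\end{lem}

\begin{proof}
Suppose that $X_{p,q}=P_1\circ P_2$, with winding numbers $\ell_1,\ell_2>1$. Multiplicativity of torsion gives
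\[
\Delta_L(x,t)=\Delta_{L_{P_2}}(x,t^{\ell_1})\,\Delta_{L_{P_1}}(x^{\ell_2},t).
\]
The coefficient of $x$ is then a Laurent polynomial in $t^{\ell_1}$. By Lemma \ref{lem:alex} it equals $t^p$. This is impossible, since $\ell_1$ divides $p+q$, which is coprime to $p$.
\end{proof}

\begin{lem}\label{lem:one}
If $p\ge3$, then $X_{p,q}$ is not a one-bridge braid.
\end{lem}

\begin{proof}
By \cite[Theorem 1.3]{CH}, a one-bridge braid of winding number $\ell$ acts by sliding the pegs along lines of some slope $\lambda$ and then spacing them evenly. Up to vertical translation this is $f_{\mathbf b}$, where
\[
b_c=-\sum_{j=0}^{\ell-1}\lfloor(j-c)\lambda\rfloor .
\]
The differences
\[
b_{c+1}-b_c=\lfloor(\ell-1-c)\lambda\rfloor-\lfloor(-1-c)\lambda\rfloor
\]
lie in $\{\lfloor\ell\lambda\rfloor,\lceil\ell\lambda\rceil\}$. So $\mathbf b$ is monotone, and the distances between neighboring elements of the set $\{b_c\}$ vary by at most one.

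This set is determined, up to translation, by the satellite of the figure-eight knot. Indeed, the figure-eight knot has one closed curve in each column. Its image is a closed curve whose lowest crossing lies just below the image of the peg $(c,0)$.

The set $\{a_c\}$ has neighbors at distance $p$, namely $0$ and $p$. It also has neighbors at distance one, namely $jp-1$ and $jp$, where $jp\equiv1\pmod q$ and $0<j<q$. For $p\ge3$ it is therefore not a translate of any $\{b_c\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:new}]
A braided pattern of winding number one is the identity pattern. By Lemma \ref{lem:indec}, if $X_{p,q}$ is a composition of $b$-bridge braids, then it is itself a $b$-bridge braid. Lemma \ref{lem:one} excludes $b=1$.

The pattern $X_{p,q}$ is a closed braid \cite[Proposition 6.3]{BM}. The braid is not reducible, by Lemma \ref{lem:indec}. It is not periodic, because a periodic braid whose closure is a knot gives a cable pattern, and cables are one-bridge braids. It is therefore pseudo-Anosov, and the exterior of the pattern is hyperbolic by Thurston's theorem. This proves (1).

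For (2), note that in $\sigma_j\cdots\sigma_1$ a single strand crosses $j$ others. View the diagram from the side on which this strand passes over. Describe the Burau representation by labels on the strands: a label $z'$ becomes $tz'+(1-t)z$ on passing under a strand labelled $z$. The reduced representation is the quotient by the constant labellings.

In this quotient, $\sigma_j\cdots\sigma_1$ has entries that are polynomials in $t$ of degree at most one. The word $\sigma_{\ell-1}\cdots\sigma_1$ acts as $t$ times a permutation. The matrix of a $b$-bridge braid therefore has the form $t^kQ(t)$, where $Q$ is a polynomial matrix of degree at most $b$.

The coefficient of $x^c$ in $\det(1-xt^kQ(t))$ thus involves only exponents between $ck$ and $c(k+b)$. By Lemma \ref{lem:alex}, the numbers $a_1=p$ and $a_{\ell-1}/(\ell-1)=pq/(\ell-1)$ lie in one interval of length $b$. Their difference is $p(p-1)/(\ell-1)$, which proves (2).
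\end{proof}

\end{document}
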